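# Smoothness of the variance for random intermittent maps in the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragičević and Leppänen proved that the variance in the quenched central limit theorem for random Liverani–Saussol–Vaienti maps is differentiable under perturbation, for $C^2$ observables and parameters below $1/5$. We prove that it is $C^\infty$ for smooth observables whenever the annealed passage time has a finite moment of some order $p>2$. For $C^\nu$ observables it is $C^{\nu'}$ for every $\nu'<\nu$. The moment condition is also necessary. It holds over every ergodic base if the essential supremum of the parameter is below $1/2$. For independent parameters it holds exactly when the essential infimum is below $1/2$. We also prove quenched response of all orders for parameters below $1$, and show that analyticity can fail.

## 1. Introduction

### Setting

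For $0<\gamma\le1$, the LSV map [LSV] is
$$T_\gamma(x)=x\bigl(1+(2x)^\gamma\bigr)\ \text{ on }[0,\tfrac12),\qquad T_\gamma(x)=2x-1\ \text{ on }[\tfrac12,1].$$
Let $g_\gamma:[0,1]\to[0,\frac12]$ be the inverse of the left branch. The transfer operator is $\mathcal L_\gamma=N_\gamma+A$, where
$$N_\gamma\phi=g_\gamma'\cdot\phi\circ g_\gamma,\qquad A\phi(x)=\tfrac12\phi\bigl(\tfrac{x+1}2\bigr).$$

Let $\sigma$ be an invertible ergodic measure-preserving map of a probability space $(\Omega,\mathbb P)$. Let $\beta,\delta:\Omega\to\mathbb R$ be measurable, with $\delta$ bounded and
$$0<\operatorname{ess\,inf}\beta\le\operatorname{ess\,sup}\beta<1.$$
Put $T_{\omega,\varepsilon}=T_{\beta(\omega)+\varepsilon\delta(\omega)}$ and $T^n_{\omega,\varepsilon}=T_{\sigma^{n-1}\omega,\varepsilon}\circ\dots\circ T_{\omega,\varepsilon}$. Define $\mathcal L^n_{\omega,\varepsilon}$ and $N^n_{\omega,\varepsilon}$ in the same way. An interval $I=[-\varepsilon_1,\varepsilon_1]$ with $\varepsilon_1>0$ is *admissible* if there are $0<a\le\alpha<1$ such that $\beta+\varepsilon\delta\in[a,\alpha]$ almost surely for all $\varepsilon\in I$. We discard an invariant null set so that this holds everywhere.

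For $\varepsilon\in I$, let $d\mu_{\omega,\varepsilon}=h_{\omega,\varepsilon}\,dx$ be the unique random absolutely continuous invariant probability measure. A *$C^\nu$ observable*, for real $\nu>0$, is a measurable family $F=(F_\omega)$ with $\operatorname{ess\,sup}_\omega\|F_\omega\|_{C^\nu[0,1]}<\infty$. Set $f_{\omega,\varepsilon}=F_\omega-\int F_\omega\,d\mu_{\omega,\varepsilon}$ and
$$\mathcal C_n(\varepsilon)=\mathbb E\int f_{\omega,\varepsilon}\cdot f_{\sigma^n\omega,\varepsilon}\circ T^n_{\omega,\varepsilon}\,d\mu_{\omega,\varepsilon},\qquad 
\Sigma^2_\varepsilon=\mathcal C_0(\varepsilon)+2\sum_{n\ge1}\mathcal C_n(\varepsilon).\tag{1}$$
The passage time of the unperturbed system is
$$\tau_\omega(x)=\min\{n\ge1:T^{n-1}_{\omega,0}(x)\ge\tfrac12\}.$$

### Previous results

For a single LSV map, linear response is due to Baladi–Todd [BT], Korepanov [Ko] and Bahsoun–Saussol [BS]. Sélley [Se] proved that the variance of a $C^2$ observable is a $C^1$ function of the parameter on $(0,\frac12)$.

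For random compositions, first-order quenched response was proved in [DGTS]. It was strengthened to differentiability in $L^1$, for $\alpha<\frac12$, in [DL]. The quenched central limit theorem is known for $\alpha<\frac12$ (see [DL] and its references). It is also known for $\operatorname{ess\,inf}\beta<\frac12$ when the base mixes sufficiently fast [DHL].

To my knowledge, the best results on the regularity of the random variance are those of Dragičević and Leppänen [DL]:

* $\Sigma^2_\varepsilon$ is continuous at $0$ for $C^1$ observables if $\alpha<\frac12$.
* $\Sigma^2_\varepsilon$ is differentiable at $0$ for $C^2$ observables if $\alpha<\frac15$. For special observables vanishing at the origin, $\alpha<\frac14$ suffices.

They leave open the removal of the restriction $\alpha<\frac15$, the absolute convergence of the series in their derivative formula beyond that range, and higher-order response of the densities.

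### New results

**Theorem 1.** *The following are equivalent.*

**(a)** *$\mathbb E\int_0^1\tau_\omega^p\,dx<\infty$ for some $p>2$.*

**(b)** *For every bounded $\delta$ there is an admissible interval $I$ such that, for all $0\le\nu'<\nu$ and every $C^\nu$ observable, the map $\varepsilon\mapsto(\mathcal C_n(\varepsilon))_{n\ge0}$ belongs to $C^{\nu'}(I;\ell^1)$.*

**(c)** *For $\delta\equiv1$, $F_\omega(x)=x$ and some $\varepsilon>0$ in an admissible interval, the series in (1) has bounded partial sums.*

Thus under (a), $\Sigma^2_\varepsilon$ is $C^k$ as soon as $\nu>k$, and (1) may be differentiated $k$ times term by term. In particular, $\Sigma^2_\varepsilon$ is $C^\infty$ if $F$ is a $C^\nu$ observable for every $\nu$. If (a) fails, the variance series diverges under arbitrarily small perturbations.

**Corollary 2.** *Statement (b) holds in each of the following cases.*

1. *$\operatorname{ess\,sup}\beta<\frac12$, with no mixing assumption on the base.*
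2. *For some $b<\frac12$, the process $\mathbf 1_{\{\beta\le b\}}\circ\sigma^n$ has positive mean and absolutely summable autocovariances.*

*If the variables $\beta\circ\sigma^n$ are independent, then (b) holds if and only if $\operatorname{ess\,inf}\beta<\frac12$.*

The result for densities needs no moment condition.

**Theorem 3.** *Let $I$ be admissible, with any $\alpha<1$. Then $(\varepsilon,x)\mapsto h_{\omega,\varepsilon}(x)$ is $C^\infty$ on $I\times(0,1]$. For every $\kappa>\alpha$ and all $k,i\ge0$,*
$$|\partial_\varepsilon^k\partial_x^ih_{\omega,\varepsilon}(x)|\le C_{k,i,\kappa}\,x^{-\kappa-i}$$
*uniformly in $\omega$ and $\varepsilon$. In particular, $\varepsilon\mapsto h_{\omega,\varepsilon}\in L^q$ is $C^\infty$ for $1\le q<1/\alpha$.*

**Proposition 4.**

**(i)** *In the situation of (b), for each $\varepsilon\in I$ and almost every $\omega$, the law of $n^{-1/2}\sum_{j<n}f_{\sigma^j\omega,\varepsilon}\circ T^j_{\omega,\varepsilon}$ under $\mu_{\omega,\varepsilon}$ converges to $\mathcal N(0,\Sigma_\varepsilon^2)$.*

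**(ii)** *Under (a), for every $C^2$ observable and $\varepsilon=0$,*
$$\sum_{n\ge1}\sum_{j=0}^{n-1}\mathbb E\,\Bigl\|\mathcal L^{n-j-1}_{\sigma^{j+1}\omega}\,\partial_\gamma\mathcal L_{\beta(\sigma^j\omega)}\,\mathcal L^j_\omega(f_\omega h_\omega)\Bigr\|_{L^1}<\infty.$$

**(iii)** *There is an example with $\beta\equiv\frac14$ and a $C^\infty$ observable in which neither $\Sigma_\varepsilon^2$ nor $h_{\omega,\varepsilon}\in L^1$ is real-analytic at $\varepsilon=0$.*

The series in (ii) is the one whose convergence is left open in [DL].

**Idea of the proof.** A parameter derivative at time $j$ produces a factor $x^{\gamma_j}\log x$, and $x^{\gamma_j}$ is also the relative speed of escape from $0$ at that time. These contributions therefore telescope when summed over $j$ (Lemma 6). As a result, each derivative costs only an arbitrarily small power of $x$, however the parameters are ordered.

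### Results used without proof

We write $\|\cdot\|_1$ for the norm of $L^1[0,1]$.

**(K1)** For $\alpha<1$ and $0<\theta<1$ there is $C$ such that
$$\|\mathcal L_{\gamma_{n-1}}\cdots\mathcal L_{\gamma_0}\phi\|_1\le C(n+1)^{-1/\alpha}\|\phi\|_{C^\theta}$$
for all $\gamma_j\in(0,\alpha]$ and all $\phi\in C^\theta[0,1]$ with $\int\phi=0$. This is [KL, Theorem 1.1(b)] applied to the densities $1$ and $1+\phi/(2\|\phi\|_{C^\theta})$. The uniformity of $C$ is given by [KL, Theorem 3.8 and §3.4].

**(K2)** We have $h_{\omega,\varepsilon}=\lim_n\mathcal L^n_{\sigma^{-n}\omega,\varepsilon}1$ in $L^1$. These densities are nonincreasing and bounded below by a positive constant independent of $\omega$. The measure $d\mu_{\omega,\varepsilon}\,d\mathbb P$ is ergodic for the skew product. See [DGTS, Proposition 9 and its proof].

**(K3)** For fixed $\gamma$, $g_\gamma^n(1)\asymp(n+1)^{-1/\gamma}$. This is standard; see [LSV].

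## 2. Estimates for the left branch

Fix $0<a\le\alpha<1$ and $0<\eta<1-\alpha$. All parameters lie in $[a,\alpha]$. Constants may depend on $a,\alpha,\eta$, on the bound for $\delta$, and on the exponents and orders of differentiation involved. They never depend on the sequence of parameters or its length.

Write
$$D=x\partial_x,\qquad z=z_\gamma(x)=(2x)^\gamma,\qquad\Lambda(x)=1+|\log x|.$$
Since $g_\gamma$ is increasing and concave, $N_\gamma$ preserves the class of nonnegative nonincreasing functions.

The first inequality below extends the cone invariance of [BT] to all orders and to signed functions.

**Lemma 5.** *There are constants $K_0=1$ and $K_i\ge1$ such that the pointwise seminorms*
$$[\phi]_r(x)=\max_{0\le i\le r}K_i^{-1}|D^i\phi(x)|$$
*satisfy, for all $r\ge0$ and $k\ge1$,*
$$[N_\gamma\phi]_r\le N_\gamma[\phi]_r,\tag{2}$$
$$[\partial_\gamma^kN_\gamma\phi]_r\le C\,N_\gamma\bigl(z\Lambda^k[\phi]_{r+k}\bigr).\tag{3}$$

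*Proof.* On the left branch $T'=1+(1+\gamma)z\in[1,3]$. Let $\mathcal R$ be the class of functions $R(\gamma,z)$ with $R$ smooth on $[0,1]^2$. Since $Dz=\gamma z$, we have $D\mathcal R\subset z\mathcal R$. The chain rule gives $DN_\gamma=N_\gamma(\lambda D+B)$, where
$$\lambda=\frac{1+z}{T'}\le1-\frac a3z,\qquad B=-\lambda\frac{DT'}{T'}\in z\mathcal R.\tag{4}$$
By induction,
$$(\lambda D+B)^i=\lambda^iD^i+z\sum_{l<i}R_{il}D^l,\qquad R_{il}\in\mathcal R.$$
Choose $K_i\ge1$ successively so that $\sum_{l<i}K_l\sup|R_{il}|\le aK_i/3$. For $i\ge1$ we then have
$$|(\lambda D+B)^i\phi|\le(\lambda+az/3)K_i[\phi]_i\le K_i[\phi]_i.$$
This proves (2).

Next, $\partial_\gamma T=xz\log(2x)$ gives $\partial_\gamma N_\gamma=N_\gamma E$, where
$$E\phi=-\Bigl(\frac{xz\log(2x)}{T'}\phi\Bigr)'=-(1+D)\Bigl(\frac{z\log (2x)}{T'}\phi\Bigr).\tag{5}$$
Thus $\partial_\gamma^kN_\gamma=N_\gamma E_k$, with $E_1=E$ and $E_{k+1}=EE_k+\partial_\gamma E_k$. By induction, $E_k=z\sum_{i,l\le k}R_{kil}\,(\log2x)^lD^i$ with $R_{kil}\in\mathcal R$. Hence $[E_k\phi]_r\le Cz\Lambda^k[\phi]_{r+k}$ on $(0,\frac12]$, and (2) gives (3). ∎

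We will use $[\phi\psi]_r\le C[\phi]_r[\psi]_r$ and $[\phi]_r\le C\|\phi\|_{C^r}$. Also, $A\phi$ depends only on $\phi|_{[1/2,1]}$, so
$$[\phi]_r\le V\text{ with }V\text{ nonincreasing}\quad\Longrightarrow\quad\|A\phi\|_{C^r}\le C\|V\|_1.\tag{6}$$

Now fix parameters $\gamma_0,\gamma_1,\dots$, and write $N_n,\mathcal L_n,z_n$ for the objects with parameter $\gamma_n$. For $j\le n$ put
$$N_{j,n}=N_{n-1}\cdots N_j,\qquad \mathcal L_{j,n}=\mathcal L_{n-1}\cdots\mathcal L_j,$$
$$g_{j,n}=g_{\gamma_j}\circ\dots\circ g_{\gamma_{n-1}},\qquad x_{j,n}=g_{j,n}(1).$$
Then $\int_0^1N_{j,n}\phi=\int_0^{x_{j,n}}\phi$. The function $g_\gamma(x)$ increases with $\gamma$, and $g_1(\frac1{n+1})\le\frac1{n+2}$. Together with (K3), this gives
$$x_{j,n}\le\frac1{n-j+1},\qquad x_{j,n}\le C(n-j+1)^{-1/\alpha}.\tag{7}$$

We work with finite sequences of functions $\phi=(\phi_n)_{0\le n\le H}$, where $H$ is arbitrary. Inequalities between sequences are pointwise in $n$ and $x$. For a function space $X$, let $\|\phi\|_{\ell^p(X)}$ be the $\ell^p$ norm of $(\|\phi_n\|_X)_n$. In Sections 2–4, $p\in\{1,\infty\}$. Define
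$$(\mathbf L\phi)_n=\mathcal L_{n-1}\phi_{n-1},\qquad(\mathbf N\phi)_n=N_{n-1}\phi_{n-1},\qquad(\mathbf Z\phi)_n=N_{n-1}(z_{n-1}\phi_{n-1}),$$
all three being zero at $n=0$. Let $G=(1-\mathbf N)^{-1}$, that is,
$$(G\phi)_n=\sum_{j\le n}N_{j,n}\phi_j.$$
The operator $G$ is positive, and $[G\phi]_r\le G[\phi]_r$ by (2).

**Lemma 6.** *For $0<t\le1$ and every sequence $\rho\ge0$,*
$$G(x^t\rho)+(2^t-1)\,G\mathbf Z(x^tG\rho)\le x^tG\rho.\tag{8}$$
*Moreover, for every sequence of numbers $b=(b_n)$,*
$$G(x^{-\eta})\le\tfrac3a\,x^{-\alpha-\eta},\qquad\|G(bx^{-\eta})\|_{\ell^p(L^1)}\le C\|b\|_{\ell^p}.\tag{9}$$

*Proof.* On the left branch, concavity gives $T^t=x^t(1+z)^t\ge x^t(1+(2^t-1)z)$. Hence, for $V\ge0$,
$$x^t\mathbf NV\ge\mathbf N(x^tV)+(2^t-1)\mathbf Z(x^tV).$$
Take $V=G\rho=\rho+\mathbf NV$. Then
$$(1-\mathbf N)(x^tV)\ge x^t\rho+(2^t-1)\mathbf Z(x^tV),$$
and applying $G$ proves (8).

Let $\kappa=\alpha+\eta<1$ and $y=g_\gamma(x)$. Since $2y\ge x$, we have $z(y)\ge x^\alpha$. By (4),
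$$N_\gamma(x^{-\kappa})(x)=x^{-\kappa}\frac{(1+z(y))^\kappa}{T'(y)}\le x^{-\kappa}\lambda(y)\le x^{-\kappa}-\tfrac a3x^{-\eta}.$$
Thus $(1-\mathbf N)x^{-\kappa}\ge\frac a3x^{-\eta}$, which gives the first bound in (9). The second follows from Young's convolution inequality, because $\|N_{j,n}x^{-\eta}\|_1=x_{j,n}^{1-\eta}/(1-\eta)$ and $(1-\eta)/\alpha>1$. ∎

## 3. A response estimate for arbitrary sequences

We study the equation
$$w=\mathbf Lw+\psi,\qquad\psi_n\in L^1,\quad\int\psi_n=0\ \text{ for all }n.\tag{10}$$
Its solution is $w_n=\sum_{j\le n}\mathcal L_{j,n}\psi_j$. Fix a probability density $\zeta\in C_c^\infty(\frac12,1)$. Then $\mathcal L_\gamma\zeta=A\zeta$ for every $\gamma$.

**Lemma 7.** *For $0<\theta<1$, the solution of (10) satisfies*
$$\|w\|_{\ell^p(L^1)}\le C\bigl(\|G\psi\|_{\ell^p(L^1)}+\|AG\psi\|_{\ell^p(C^\theta)}\bigr).$$

*Proof.* Put $m_n=\int(G\psi)_n$ and $q_n=(G\psi)_n-m_n\zeta$. Then $\int q_n=0$ and $q_0=w_0$. The functions
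$$e_n:=\mathcal L_nq_n+\psi_{n+1}-q_{n+1}=A(G\psi)_n-m_nA\zeta+m_{n+1}\zeta$$
have zero integral. Their $\ell^p(C^\theta)$ norm is bounded by the right side of the assertion, and so is $\|q\|_{\ell^p(L^1)}$.

Since $w_{n+1}-q_{n+1}=\mathcal L_n(w_n-q_n)+e_n$, (K1) gives
$$\|w_n-q_n\|_1\le C\sum_{j<n}(n-j)^{-1/\alpha}\|e_j\|_{C^\theta}.$$
The kernel is summable because $\alpha<1$. Young's inequality completes the proof. ∎

The next lemma upgrades this to a pointwise bound without losing a derivative. It uses a Lasota–Yorke inequality for successive passages through the right branch.

**Lemma 8.** *Let $r\ge1$, and let $w$ solve (10) with $\psi_n\in C^r(0,1]$. Suppose $G[\psi]_r\le V$, where each $V_n$ is nonincreasing and integrable. Then there are numbers $b_n\ge0$, regarded as constant functions, such that*
$$[w]_r\le G[\psi]_r+Gb,\qquad\|b\|_{\ell^p}\le C\|V\|_{\ell^p(L^1)}.$$

*Proof.* Put $M=\|V\|_{\ell^p(L^1)}$. By (6), $\|AG\psi\|_{\ell^p(C^r)}\le CM$. Lemma 7 then gives $\|w\|_{\ell^p(L^1)}\le CM$.

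Let $v_0=0$ and $v_n=Aw_{n-1}\in C^r[0,1]$. Then $\|v\|_{\ell^p(L^1)}\le CM$ and $w=G(\psi+v)$. Consequently
$$v_n=A(G\psi)_{n-1}+\sum_{j<n}AN_{j,n-1}v_j.\tag{11}$$
We have $AN_{j,n-1}\phi=\xi'\cdot\phi\circ\xi$, where $\xi(x)=g_{j,n-1}(\frac{x+1}2)$. By concavity,
$$0<\xi'\le\tfrac12g_{j,n-1}'(\tfrac12)\le g_{j,n-1}(\tfrac12)=x_{j,n}.$$
Applying (2) to the function $1$ gives $[g_{j,n-1}']_r\le g_{j,n-1}'$, so $\|\xi'\|_{C^r}\le Cx_{j,n}$. Therefore
$$\|(AN_{j,n-1}\phi)^{(r)}\|_\infty\le x_{j,n}^{r+1}\|\phi^{(r)}\|_\infty+Cx_{j,n}\|\phi\|_{C^{r-1}}.$$

Insert this in (11). Using (7), Young's inequality and $\sum_{d\ge1}(d+1)^{-2}<\frac23$, we get
$$\|v^{(r)}\|_{\ell^p(C^0)}\le CM+\tfrac23\|v^{(r)}\|_{\ell^p(C^0)}+C\|v\|_{\ell^p(C^{r-1})}.$$
For every $s>0$ we have $\|\phi\|_{C^{r-1}}\le s\|\phi^{(r)}\|_\infty+C_s\|\phi\|_1$. All the norms above are finite because $H<\infty$. Taking $s$ small and absorbing terms gives $\|v\|_{\ell^p(C^r)}\le CM$. Now take $b_n=\sup_x[v_n]_r$. ∎

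From now on let $\gamma_n=\beta_n+\varepsilon\delta_n\in[a,\alpha]$ for $\varepsilon\in I$, with $(\delta_n)$ bounded. Let $\mathcal S$ be the space of smooth functions $\phi(\varepsilon,x)$ on $I\times(0,1]$ such that
$$\sup_{\varepsilon,x}x^{\alpha+\eta}|\partial_\varepsilon^kD^i\phi|<\infty\quad\text{for all }k,i.$$
Each $\mathcal L_n$ preserves $\mathcal S$. This follows from Lemma 5, the boundedness of $z\Lambda^k$, and $N_\gamma x^{-\alpha-\eta}\le x^{-\alpha-\eta}$. Functions in $\mathcal S$ may be differentiated in $\varepsilon$ under the integral sign.

**Proposition 9.** *Let $w$ solve (10) for every $\varepsilon\in I$, with $\psi_n\in\mathcal S$. Let $r\ge1$ and $0<t\le\eta$. Suppose that, at some given $\varepsilon$,*
$$[\partial_\varepsilon^k\psi]_{r-k}\le x^t\rho\qquad(0\le k<r),$$
*where each $\rho_n$ is nonnegative, nonincreasing and integrable. Then there are numbers $b_n\ge0$ with $\|b\|_{\ell^p}\le C\|G\rho\|_{\ell^p(L^1)}$ such that, at this $\varepsilon$,*
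$$[\partial_\varepsilon^kw]_{r-k}\le Cx^{t/2}\,G(\rho+bx^{-\eta})\qquad(0\le k<r).$$
*In particular, $\|\partial_\varepsilon^kw\|_{\ell^p(L^1)}\le C\|G\rho\|_{\ell^p(L^1)}$ for $k<r$.*

*Proof.* Put $M=\|G\rho\|_{\ell^p(L^1)}$ and $t_k=t(1-\frac k{2r})$. We prove by induction on $k<r$ that, for some $b\ge0$ with $\|b\|_{\ell^p}\le CM$,
$$[\partial_\varepsilon^jw]_{r-j}\le Cx^{t_k}G(\rho+bx^{-\eta})\qquad(0\le j\le k).\tag{12}$$
Let $b$ be given by the previous step, with $b=0$ if $k=0$. Put $V=G(\rho+bx^{-\eta})$. Each $V_n$ is nonincreasing, and $\|V\|_{\ell^p(L^1)}\le CM$ by (9).

Since $A$ does not depend on $\varepsilon$, differentiating (10) gives
$$(1-\mathbf L)\partial_\varepsilon^kw=\Psi:=\partial_\varepsilon^k\psi+\sum_{l=1}^k\binom kl(\partial_\varepsilon^l\mathbf N)\,\partial_\varepsilon^{k-l}w.$$
We have $w_n\in\mathcal S$ and $\int w_n=0$ for all $\varepsilon$. Hence $\int\partial^k_\varepsilon w_n=0$, and so $\int\Psi_n=0$.

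For $1\le l\le k$, the bound (3), the induction hypothesis and $\Lambda^lx^{t_{k-1}}\le Cx^{t_k}$ give
$$[(\partial_\varepsilon^l\mathbf N)\partial_\varepsilon^{k-l}w]_{r-k}\le C\,\mathbf Z\bigl(\Lambda^l[\partial_\varepsilon^{k-l}w]_{r-k+l}\bigr)\le C\,\mathbf Z(x^{t_k}V).$$
The telescoping inequality (8) now yields
$$G[\Psi]_{r-k}\le G(x^{t_k}\rho)+C\,G\mathbf Z(x^{t_k}V)\le Cx^{t_k}V\le CV.$$

Since $r-k\ge1$, Lemma 8 provides $b'\ge0$ with $\|b'\|_{\ell^p}\le CM$ and
$$[\partial_\varepsilon^kw]_{r-k}\le Cx^{t_k}V+Gb'.$$
Finally $1\le x^{t_k-\eta}$, so (8) gives $Gb'\le x^{t_k}G(b'x^{-\eta})$. Thus (12) holds with $b+b'$ in place of $b$. The last assertion follows from (9). ∎

## 4. Proof of Theorem 3

The sequence $w_n=\mathcal L_{0,n}\zeta-\zeta$ solves (10) with $\psi_0=0$ and $\psi_n=A\zeta-\zeta$ for $n\ge1$. Apply Proposition 9 with $p=\infty$, $t=\eta$ and $\rho_n=Cx^{-\eta}$. By (9), the resulting numbers $b_n$ are bounded. Hence, for all $k$ and $r$,
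$$[\partial_\varepsilon^k\mathcal L_{0,n}\zeta]_r\le Cx^{\eta/2}\sum_{j=0}^nN_{j,n}(x^{-\eta}).$$

Define
$$W_{\omega,\varepsilon}=\sum_{l\ge0}N^l_{\sigma^{-l}\omega,\varepsilon}(x^{-\eta}).$$
This function is nonincreasing, and $W_{\omega,\varepsilon}\le Cx^{-\alpha-\eta}$ by (9). We have shown that
$$[\partial_\varepsilon^k\mathcal L^n_{\sigma^{-n}\omega,\varepsilon}\zeta]_r\le Cx^{\eta/2}W_{\omega,\varepsilon}$$
uniformly in $n,\omega,\varepsilon$.

By (K1) and (K2), $\mathcal L^n_{\sigma^{-n}\omega,\varepsilon}\zeta\to h_{\omega,\varepsilon}$ in $L^1$ for each $\varepsilon$. By Arzelà–Ascoli, the convergence holds with all derivatives on compact subsets of $I\times(0,1]$. Therefore
$$[\partial_\varepsilon^kh_{\omega,\varepsilon}]_r\le C_{k,r}\,x^{\eta/2}W_{\omega,\varepsilon}\le C'_{k,r}\,x^{-\alpha-\eta/2}.\tag{13}$$
Since $\eta>0$ may be arbitrarily small, the pointwise bounds follow. Smoothness in $L^q$ follows from Taylor's formula. ∎

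## 5. Proofs of Theorem 1 and Corollary 2

Write $x_n(\omega,\varepsilon)$ for $x_{0,n}$ with the parameters $\gamma_j=\beta(\sigma^j\omega)+\varepsilon\delta(\sigma^j\omega)$. The set $\{\tau_\omega>n\}$ has length $x_n(\omega,0)$. So (a) is equivalent to
$$\mathbb E\,x_n(\cdot,0)=O(n^{-p})\quad\text{for some }p>2.\tag{14}$$

**Lemma 10.** *Let $0<s\le2$, and let $\gamma_j,\gamma_j'\in[a,1]$ satisfy $s\gamma_j'\le\gamma_j$ for all $j$. Then the corresponding points satisfy $x'_{0,n}\le6^{1/a}x_{0,n}^s$.*

*Proof.* Put $\Phi(x)=6^{1/a}x^s$, and let $s\gamma'\le\gamma$. We claim that if $x,x'\in[0,1]$ and $x'\le\Phi(x)$, then $g_{\gamma'}(x')\le\Phi(y)$, where $y=g_\gamma(x)$.

This is clear if $\Phi(y)\ge\frac12$. Otherwise, put $z=(2y)^\gamma\le1$. Then
$$(1+z)^s\le1+3z\le1+6y^{s\gamma'}\le1+(2\Phi(y))^{\gamma'}.$$
Hence $x'\le\Phi(x)=\Phi(y)(1+z)^s\le T_{\gamma'}(\Phi(y))$, which proves the claim. Iterate it, starting from $x=x'=1$. ∎

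### (a) implies (b)

**Step 1: choice of $I$ and $\eta$.** Start with any admissible interval and its bounds $a,\alpha$. With $p$ as in (14), choose $0<s<1$ and $0<\eta<1-\alpha$ such that $ps(1-\eta)>2$. Shrink $I$ so that $s(\beta+\varepsilon\delta)\le\beta$ for $\varepsilon\in I$. Lemma 10 and Jensen's inequality give
$$\mathbb E\,x_n(\cdot,\varepsilon)^{1-\eta}\le Cn^{-ps(1-\eta)}.$$
Define
$$\Theta_{\omega,\varepsilon}=\sum_{n\ge0}\|N^n_{\omega,\varepsilon}W_{\omega,\varepsilon}\|_1=\frac1{1-\eta}\sum_{n,l\ge0}x_{n+l}(\sigma^{-l}\omega,\varepsilon)^{1-\eta}.$$
By invariance of $\mathbb P$,
$$\sup_{\varepsilon\in I}\mathbb E\,\Theta_{\omega,\varepsilon}=\frac1{1-\eta}\sup_{\varepsilon\in I}\sum_{n\ge0}(n+1)\,\mathbb E\,x_n(\cdot,\varepsilon)^{1-\eta}<\infty.\tag{15}$$

**Step 2: estimates on one fibre.** For a function $\phi$ on $[0,1]$, put
$$u_n=u_n(\omega,\varepsilon;\phi)=\mathcal L^n_{\omega,\varepsilon}\Bigl(\bigl(\phi-\textstyle\int\phi\,d\mu_{\omega,\varepsilon}\bigr)h_{\omega,\varepsilon}\Bigr).$$
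This solves (10) with $\psi_0=u_0$ and $\psi_n=0$ for $n\ge1$.

Suppose first that $\phi\in C^\infty[0,1]$. By (13), $u_0\in\mathcal S$ and
$$[\partial^k_\varepsilon u_0]_{r-k}\le C\|\phi\|_{C^r}x^{\eta/2}W_{\omega,\varepsilon}\qquad(k<r).$$
Apply Proposition 9 in $\ell^1$, with $t=\eta/2$, $\rho_0=C\|\phi\|_{C^r}W_{\omega,\varepsilon}$ and $\rho_n=0$ for $n\ge1$. Letting $H\to\infty$, we obtain
$$\sum_{n\ge0}\|\partial_\varepsilon^ku_n\|_1\le C_k\|\phi\|_{C^{k+1}}\Theta_{\omega,\varepsilon}\qquad(k\ge0).\tag{16}$$

Now suppose only that $\phi\in C^\theta$, with $0<\theta<1$. Then
$$(G\psi)_n=\bigl(\phi\circ g_{0,n}-\textstyle\int\phi\,d\mu_{\omega,\varepsilon}\bigr)\,N^n_{\omega,\varepsilon}h_{\omega,\varepsilon}.$$
The map $g_{0,n}$ is $1$-Lipschitz, and $[N^n_{\omega,\varepsilon}h_{\omega,\varepsilon}]_1\le CN^n_{\omega,\varepsilon}W_{\omega,\varepsilon}$ by (2) and (13). Hence (6) and Lemma 7 give
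$$\sum_{n\ge0}\|u_n\|_1\le C_\theta\|\phi\|_{C^\theta}\Theta_{\omega,\varepsilon}.\tag{17}$$

**Step 3: averaging.** Fix a $C^\nu$ observable $F$. For another observable $\tilde F$, define the sequence
$$J[\tilde F](\varepsilon)=\Bigl(\mathbb E\int F_{\sigma^n\omega}\,u_n(\omega,\varepsilon;\tilde F_\omega)\,dx\Bigr)_{n\ge0}.$$
It is linear in $\tilde F$. Since $\int u_n=0$, we have $J[F]=(\mathcal C_n)_n$. Below, norms of observables include the essential supremum over $\omega$. By (15) and (17),
$$\sup_{\varepsilon\in I}\|J[\tilde F](\varepsilon)\|_{\ell^1}\le C\|\tilde F\|_{C^\theta}.\tag{18}$$

Suppose all $C^r$ norms of $\tilde F$ are finite. For fixed $n$, the $\mathcal S$-seminorms of $u_n$ are bounded uniformly in $\omega$, so each coordinate of $J[\tilde F]$ is smooth. By (15) and (16), the coordinatewise derivatives of each order are bounded in $\ell^1$, uniformly on $I$. Taylor's formula with integral remainder then shows that $J[\tilde F]\in C^\infty(I;\ell^1)$, with
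$$\|J[\tilde F]\|_{C^K(I;\ell^1)}\le C_K\|\tilde F\|_{C^{K+1}}\qquad(K\ge0).\tag{19}$$

**Step 4: interpolation.** Extend $F_\omega$ to $\mathbb R$ by a bounded linear extension operator and take its Littlewood–Paley decomposition. This gives smooth observables $F^j$, $j\ge0$, such that
$$\|F^j\|_{C^q}\le C_q2^{j(q-\nu)}\quad(q\ge0),\qquad F=\sum_jF^j\ \text{ in }C^\theta\text{ for }\theta<\nu.$$
Given $\nu'<\nu$, choose $\theta\in(0,1)$ and an integer $K>\nu'$ with $\theta+\nu'+\nu'/K<\nu$. The interpolation inequality
$$\|J\|_{C^{\nu'}}\le C\|J\|_{C^0}^{1-\nu'/K}\|J\|_{C^K}^{\nu'/K}$$
holds for Banach-valued functions, by the scalar case and Hahn–Banach. With (18) and (19) it gives
$$\|J[F^j]\|_{C^{\nu'}(I;\ell^1)}\le C\,2^{j(\theta+\nu'+\nu'/K-\nu)}.$$
So $\sum_jJ[F^j]$ converges in $C^{\nu'}(I;\ell^1)$. By (18), its sum is $J[F]$. This proves (b).

### (b) implies (c), and (c) implies (a)

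The first implication is immediate. Assume (c), and suppress the given $\varepsilon$ from the notation. Let $S_n^\omega=\sum_{j<n}f_{\sigma^j\omega}\circ T^j_\omega$. The quantity $\mathbb E\int(S^\omega_n)^2d\mu_\omega$ is the sum of the first $n$ partial sums of (1), so it is $O(n)$.

By (K2), $h_\omega\ge c>0$, and hence $\int x\,d\mu_\omega\ge c/2$. If $x<x_n(\omega)$, then (7) gives
$$\sum_{j<n}T^j_\omega(x)\le\sum_{j<n}x_{n-j}(\sigma^j\omega)\le C.$$
Thus $|S_n^\omega|\ge cn/2-C$ on $[0,x_n(\omega))$. Chebyshev's inequality gives $\mathbb E\,\mu_\omega[0,x_n(\omega)]\le C/n$.

On the other hand, $h_{\sigma\omega}=N_\omega h_\omega+Ah_\omega\ge N_\omega h_\omega+c/2$. Iterating gives $h_\omega\ge\frac c2\sum_{l\ge0}N^l_{\sigma^{-l}\omega}1$. Therefore
$$\frac Cn\ge\mathbb E\,\mu_\omega[0,x_n(\omega)]\ge\frac c2\sum_{l\ge0}\mathbb E\,x_{n+l}\ge\frac c2\,n\,\mathbb E\,x_{2n}.$$
Since $x_n$ decreases in $n$, we get $\mathbb E\,x_n(\cdot,\varepsilon)=O(n^{-2})$.

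Finally, $(1+\varepsilon)\beta\le\beta+\varepsilon$. Lemma 10 with $s=1+\varepsilon$, together with (7), gives
$$x_n(\omega,0)\le Cx_n(\omega,\varepsilon)^{1+\varepsilon}\le Cn^{-\varepsilon}x_n(\omega,\varepsilon).$$
Hence (14) holds with $p=2+\varepsilon$. ∎

### Proof of Corollary 2

Put $\alpha=\operatorname{ess\,sup}\beta$. In case 1, (14) follows from (7).

In case 2, let $R_n$ be the number of $j<n$ with $\beta(\sigma^j\omega)\le b$. Its variance is $O(n)$, so $\mathbb P(R_n<cn)=O(1/n)$ for some $c>0$. Monotonicity and $g_\gamma(x)\le x$ give $x_n\le g_b^{R_n}(1)$. By (K3) and (7),
$$\mathbb E\,x_n\le Cn^{-1/b}+Cn^{-1-1/\alpha}.$$
Both $1/b$ and $1+1/\alpha$ exceed $2$, so (14) holds.

Independent parameters with $\operatorname{ess\,inf}\beta<\frac12$ fall under case 2. If instead $\beta\ge\frac12$ almost surely, then $x_n\ge g_{1/2}^n(1)\ge cn^{-2}$, and (14) fails. ∎

## 6. Proof of Proposition 4

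### (i) The central limit theorem

We use Gordin's martingale approximation in truncated form. Fix $\varepsilon$. Let $S$ be the skew product, let $d\mu=d\mu_\omega\,d\mathbb P$, and let $P$ be the transfer operator of $(S,\mu)$. By (15) and (17), $\sum_l\|P^lf\|_{L^1(\mu)}<\infty$.

For $K\ge1$, put $U=\sum_{l<K}P^lf$ and $M=U-(PU)\circ S$. These functions are bounded, $PM=0$, and
$$f=M+(PU)\circ S-PU+P^Kf.$$
For almost every $\omega$, the functions $M\circ S^j(\omega,\cdot)$ are bounded reverse martingale differences under $\mu_\omega$. By ergodicity, $n^{-1}\sum_{j<n}M^2\circ S^j\to s_K^2:=\int M^2d\mu$ almost surely. The martingale central limit theorem [Mc] therefore gives $n^{-1/2}\sum_{j<n}M\circ S^j\to\mathcal N(0,s_K^2)$ in law on almost every fibre.

The coboundary has bounded sums. For the last term, expanding the square gives
$$\frac1n\int\Bigl(\sum_{j<n}(P^Kf)\circ S^j\Bigr)^2d\mu_\omega\le\frac{2\|f\|_\infty}n\sum_{j<n}\sum_{l\ge K}\int|P^lf(\sigma^j\omega,\cdot)|\,d\mu_{\sigma^j\omega}.$$
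The right side has expectation $r_K^2:=2\|f\|_\infty\sum_{l\ge K}\|P^lf\|_{L^1(\mu)}$, and it converges to $r_K^2$ almost surely. Comparing the $L^2(\mu)$ norms of the normalized sums gives $|\Sigma_\varepsilon-s_K|\le r_K$. Since $r_K\to0$, letting $n\to\infty$ and then $K\to\infty$ proves (i).

### (ii) Absolute convergence of the double series

Fix $\omega$, take $\varepsilon=0$, and let $u_j=\mathcal L^j_\omega(f_\omega h_\omega)$. The step $k=0$ in the proof of Proposition 9 uses only $C^r$ regularity in $x$. With $r=2$, it gives
$$[u]_2\le Cx^{\eta/2}V,\qquad\|V\|_{\ell^1(L^1)}\le C\Theta_{\omega,0},$$
where $V=G\tilde\rho$ and each $\tilde\rho_n$ is nonnegative and nonincreasing.

Put $\psi_{j+1}=\partial_\gamma\mathcal L_{\gamma_j}u_j$. By (5), $\int\psi_{j+1}=0$, since the boundary terms at $0$ and $\frac12$ vanish. By Lemma 5, for $n>j$,
$$[N_{j+1,n}\psi_{j+1}]_1\le CY_{j,n},\qquad Y_{j,n}:=N_{j,n}(z_jx^{\eta/4}V_j)=2^{\gamma_j}g_{j,n}^{\gamma_j+\eta/4}\,N_{j,n}V_j.$$
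The function $N_{j,n}V_j$ is nonincreasing. By concavity, $g_{j,n}$ varies by a factor of at most $4$ on $[\frac14,1]$. Hence $\sup_{[1/2,1]}Y_{j,n}\le C\|Y_{j,n}\|_1$.

Apply Lemma 7 separately to each source $\psi_{j+1}$, sum over $j$, and use (8):
$$\sum_{j<n\le H}\|\mathcal L_{j+1,n}\psi_{j+1}\|_1\le C\sum_{j<n\le H}\|Y_{j,n}\|_1=C\|G\mathbf Z(x^{\eta/4}V)\|_{\ell^1(L^1)}\le C\Theta_{\omega,0}.$$
Let $H\to\infty$ and apply (15).

### (iii) Failure of analyticity

Let $\Omega=\{+,-\}\times\{-1,1\}^{\mathbb Z}$ with the uniform product measure. Let $\sigma$ be the product of the flip and the Bernoulli shift, which is ergodic. Take $\beta\equiv\frac14$, let $\delta=\pm1$ according to the first coordinate, and let $|\varepsilon|\le\frac18$. There are only two densities, $h_{+,\varepsilon}$ and $h_{-,\varepsilon}=h_{+,-\varepsilon}$.

For $\phi\in C^\infty[0,1]$, take $F_\omega=\omega_0\phi$, where $\omega_0$ is the zeroth Bernoulli coordinate. Then $\mathcal C_n=0$ for $n\ge1$, so
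$$\Sigma_\varepsilon^2=Q_\varepsilon(\phi):=\tfrac12\sum_\pm\operatorname{Var}_{\mu_{\pm,\varepsilon}}(\phi).$$

*Behaviour of the densities at $0$.* Write $N_\pm=N_{1/4\pm\varepsilon}$ and $\Gamma=g_{1/4+\varepsilon}\circ g_{1/4-\varepsilon}$. Put $c_\varepsilon=\frac14\sum_\pm h_{\pm,\varepsilon}(\frac12)$, which is positive and continuous in $\varepsilon$. Integrating the identity $h_+=N_-N_+h_++N_-Ah_++Ah_-$ over $[0,x]$ gives
$$\int_{\Gamma(x)}^xh_{+,\varepsilon}=(2c_\varepsilon+o(1))\,x.$$
The formula for $T_\gamma$ gives
$$x-\Gamma(x)=(2+o(1))\,x(2x)^{1/4}\cosh(\varepsilon\log2x).$$
Both estimates are uniform in $\varepsilon$ as $x\to0$. By monotonicity, $h_{+,\varepsilon}(x)$ lies between its averages over $[\Gamma(x),x]$ and $[x,\Gamma^{-1}(x)]$. Hence, uniformly in $\varepsilon$,
$$h_{\pm,\varepsilon}(x)=\frac{c_\varepsilon+o(1)}{(2x)^{1/4}\cosh(\varepsilon\log2x)}.\tag{20}$$

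*A contradiction from analyticity.* Suppose $Q_\varepsilon(\phi)$ is analytic at $0$ for every $\phi\in C^\infty[0,1]$. For integers $M\ge8$, consider the set of $\phi$ for which $Q_\varepsilon(\phi)$ extends holomorphically from $(-1/M,1/M)$ to the disc $|\varepsilon|<1/M$, with modulus at most $M$. These sets are closed by Montel's theorem, and they cover $C^\infty[0,1]$. By Baire's theorem, one of them has an interior point. The parallelogram law and homogeneity then give one disc and one $k$ such that every $Q_\varepsilon(\phi)$ extends to that disc with bound $C\|\phi\|_{C^k}^2$.

Fix a nonzero $\chi\in C_c^\infty(1,2)$. For large $u$, put
$$\Phi_u(\varepsilon)=e^{3u/4}\,Q_\varepsilon\bigl(\chi(e^u\,\cdot)\bigr).$$
On the disc, $|\Phi_u|\le Ce^{Cu}$. By (20), $|\Phi_u|\le C$ on the real diameter, and
$$\Phi_u(w/u)\to\frac c{\cosh w}\qquad(w\in\mathbb R,\ u\to\infty)$$
for some $c>0$.

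The two-constants theorem on each half-disc gives $|\Phi_u(\varepsilon)|\le Ce^{Cu|\operatorname{Im}\varepsilon|}$ on the disc of half the radius. So the functions $\Phi_u(w/u)$ are bounded on each compact subset of $\mathbb C$ as $u\to\infty$. By Montel's theorem, $1/\cosh w$ extends to an entire function, which is false.

Hence $\Sigma_\varepsilon^2$ fails to be analytic at $0$ for some smooth $\phi$. If either density $h_{\pm,\varepsilon}$ were analytic in $L^1$, then both would be, and so would every $Q_\varepsilon(\phi)$. Thus the densities are not analytic either. ∎
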